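\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\no}{\noindent}
\newcommand{\LND}{\operatorname{LND}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Frac}{\operatorname{Frac}}

\title[The Kaliman--Zaidenberg fourfolds are exotic]
{A Jacobian estimate shows that the Kaliman--Zaidenberg fourfolds are exotic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R20, 13N15}
\keywords{exotic affine space, Makar-Limanov invariant,
locally nilpotent derivation, Jacobian minor}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaliman and Zaidenberg on exotic
fourfolds, and extend it to the exponents they left undecided.
\end{abstract}

\maketitle

\section*{Introduction}

An {\it exotic $\C^n$} is a smooth complex affine variety which is
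diffeomorphic to $\R^{2n}$ without being isomorphic to $\C^n$.
In dimension three, a suitable fibration rules out this phenomenon.

\medskip\no {\bf Miyanishi's Theorem} (\cite{Miy}, in the form used in
\cite{KaZa2}). {\it A smooth contractible affine threefold is isomorphic
to $\C^3$ provided that it carries a regular function $f$ such that

\smallskip\no (i) $f$ is a trivial $\C^2$-bundle over a nonempty Zariski
open subset of $\C$, and

\smallskip\no (ii) the coordinate ring of each scheme-theoretic fiber of
$f$ is a UFD.}

\medskip
Kaliman and Zaidenberg showed that the four-dimensional analogue is false.
Their main result \cite[Theorem 1]{KaZa2} is the case $l\ge 3$ of the
following statement.

\medskip\no {\bf Theorem 1.} {\it Let $m\ge 2$, let $k>l\ge 2$ be coprime,
and put
$$q=\frac{(xz+1)^k-(yz+1)^l+z}{z}\in\C[x,y,z],\qquad p=u^mv+q .$$
Then $X=\{p=0\}\subset\C^5$ is an exotic $\C^4$.}

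\medskip\no {\bf Corollary} \cite{KaZa2}. {\it Conditions (i) and (ii),
with $\C^3$ in place of $\C^2$, do not characterize $\C^4$ among smooth
contractible affine fourfolds.}

\medskip\no {\it Proof.} Take $f=u|_X$. Solving $p=0$ for $v$ trivializes
$f$ over $\C^*$. The remaining fiber is $S\times\C$, where
$S=\{q=0\}\subset\C^3$ is the surface of tom Dieck and Petrie \cite{tDP}.
We check in Section 1 that $S$ is smooth and connected, that $z=0$ cuts out
a reduced line on it, and that the complement of this line is a principal
open subset of $\C^2$. So $z$ is prime in $\C[S]$ and $\C[S][1/z]$ is a
UFD. By Nagata's criterion $\C[S]$ is a UFD, and hence so is $\C[S][v]$.
\qed

\medskip\no {\bf Remark.} For $l=2$, Theorem 1 is announced in \cite{KaZa2}
under the restriction $\gcd(m,2k)=1$, and $(k,l,m)=(3,2,2)$ is singled out
there as unknown. The proof below treats all triples at once.

\medskip
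As in \cite{KaZa2}, we follow Makar-Limanov's method \cite{ML} and show that
every locally nilpotent derivation of $\C[X]$ kills $u$. The original
argument degenerates $X$ to a singular hypersurface by means of irrational
weights, specializes twice, classifies the Pham--Brieskorn surfaces with a
$\C_+$-action, and uses the lemmas of Mason, Davenport and Halphen. None of
this is needed here. We stay on $X$ and take two steps.

The first step (Lemma 1) uses the obvious grading of $\C[X]$ to reduce to a
derivation with $\p v=\p^2u=0$. Its ideas are known. The passage to the
lowest homogeneous component is that of Gaifullin \cite[\S 3]{Ga}, and the
use of weights modulo $m$ comes from the work of Freudenburg and
Moser-Jauslin on cyclic covers \cite{FrMJ}; compare also Hed\'en's treatment
of the Russell cubic \cite{He}. The closest general statement is
Chitayat's \cite{Ch}. It implies that a hypersurface $u^mv+q=0$ with
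$m\ge2$ is not an affine space if $\delta^2q\ne0$ for every nonzero locally
nilpotent derivation $\delta$ of $\C[x,y,z]$.

Reductions of this kind leave a rigidity property of $q$ to be established,
and this second step (Lemma 2) is where our simplification lies. On a smooth
hypersurface, the $\p$-degree of a partial derivative of the equation is
less than the sum of the $\p$-degrees of the other coordinates. Since $p_x$
and $p_y$ are powers of $xz+1$ and $yz+1$ up to constants, two instances of
this bound finish the proof. Estimating Jacobian minors by the degrees of
their entries is a familiar device in the study of polynomial automorphisms
\cite{ShUm, Ku, Ve}, also on a hypersurface \cite{LaVe}, and Jacobians
already play a role in \cite{ML}. Here the device is applied to the degree
defined by the derivation itself.

The topology of $X$ is quoted in \cite{KaZa2} from \cite{KaZa1}. We include
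a direct proof of contractibility, which is the usual argument for affine
modifications \cite{tDP, KaZa1} in our special case. Beyond textbook
material, the only result we use without proof is the Dimca--Ramanujam
theorem, which converts contractibility into a diffeomorphism.

The hypothesis $m\ge2$ enters once, at the end of Lemma 1. Our method says
nothing about the following question from \cite{KaZa2}.

\medskip\no {\bf Problem.} {\it Is $X$ exotic for $m=1$ and some $k,l$?}

\section{Proof of Theorem 1}

\no {\bf Notation.} Let $A=\C[x,y,z,u,v]/(p)$, $a=xz+1$ and $b=yz+1$.
The polynomial $p$ is linear in $v$ with coprime coefficients, so $A$ is a
domain containing the polynomial ring $\C[x,y,z,u]$. We have
\begin{equation}\label{der}
p_x=q_x=ka^{k-1},\qquad p_y=q_y=-lb^{l-1},\qquad p_v=u^m .
\end{equation}
Homology has integer coefficients, and {\it acyclic} means having the
homology of a point. Two general lemmas used below are proved in Section 2.

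\medskip
We begin with the topology. At a point where $a=b=0$ we have $z\neq0$ and
$q=1$. Hence $q_x,q_y$ have no common zero on $S=\{q=0\}$, and
$p_x,p_y,p_v$ have none on $X$. Thus $S$ and $X$ are smooth, and
$z\colon S\to\C$ and $u\colon X\to\C$ are submersions.

The zero fiber of $z$ on $S$ is the line $L=\{z=kx-ly+1=0\}$. The map
$$(a,b)\colon S\setminus L\longrightarrow \C^2\setminus\Gamma,
\qquad \Gamma=\{a^k=b^l\},$$
is an isomorphism, with inverse $z=b^l-a^k$, $x=(a-1)/z$, $y=(b-1)/z$.
Since $k$ and $l$ are coprime, $\tau\mapsto(\tau^l,\tau^k)$ is a
homeomorphism of $\C$ onto $\Gamma$. So $\Gamma\cup\{\infty\}$ is a
topological 2-sphere in the 4-sphere $\C^2\cup\{\infty\}$, and by Alexander
duality $S\setminus L$ has the homology of a circle. By the Meridian Lemma,
$S$ is acyclic.

The zero fiber of $u$ on $X$ is therefore the acyclic variety $S\times\C$,
and its complement is $\C^*\times\C^3$. By the Meridian Lemma again, $X$ is
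contractible. The Dimca--Ramanujam theorem (see \cite[\S 3]{Za}) states that
{\it a smooth contractible complex affine variety of dimension $n\ge3$ is
diffeomorphic to $\R^{2n}$}. So $X$ is diffeomorphic to $\R^8$.

It remains to distinguish $X$ from $\C^4$. Write $\LND(B)$ for the set of
locally nilpotent derivations of a $\C$-algebra $B$, and $\ML(B)$ for the
intersection of their kernels. For a polynomial ring this intersection is
$\C$, as the partial derivatives show. Theorem 1 thus follows from

\medskip\no {\bf Proposition 1.} {\it The nonconstant function $u$ belongs
to $\ML(A)$.}

\medskip
We need three standard facts; see \cite[Chapter 1]{Fr}.

\medskip\no {\bf Lemma 0.} {\it Let $B$ be a finitely generated domain over
$\C$, let $0\neq\p\in\LND(B)$, and put $K=\Frac(\ker\p)$.

\smallskip\no (a) There is $t\in\Frac B$, transcendental over $K$, such that
$B\subset K[t]$ and $\p=d/dt$. We write $\deg_\p$ for the degree in $t$,
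with $\deg_\p0=-\infty$.

\smallskip\no (b) If $f\in B$ divides $\p^nf$ for some $n\ge1$, then
$\p^nf=0$.

\smallskip\no (c) If $B$ is $\Z$-graded, then $\p$ is a finite sum of
homogeneous derivations, and its nonzero component of lowest weight is
locally nilpotent.}

\medskip\no {\it Proof.} (a) Choose $s\in B$ with $\p s\ne0=\p^2s$ and put
$t=s/\p s$. Then $\p$ is locally nilpotent on $K[B]$ with kernel $K$, and
$\p t=1$. So $t$ is transcendental over $K$, and integrating $\p^nf=0$
repeatedly gives $f\in K[t]$.

(b) A nonzero multiple of $f$ cannot have smaller degree than $f$.

(c) The sum is finite because $B$ is finitely generated. Let $\p_d$ be the
lowest component, of weight $d$. If $f$ is homogeneous of weight $w$, then
$\p_d^nf$ is the component of $\p^nf$ of weight $w+nd$, so it vanishes for
large $n$. \qed

\medskip\no {\bf Lemma 1.} {\it If some $D\in\LND(A)$ has $Du\ne0$, then
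some nonzero $\p\in\LND(A)$ has $\p v=\p^2u=0$.}

\medskip\no {\it Proof.} Give $x,y,z,u,v$ the weights $0,0,0,1,-m$. Then $p$
is homogeneous, so $A$ is graded. Looking at monomials, we see that a
homogeneous element of weight $w$ is
$$\text{divisible by $v$ if $w<0$},\qquad
\text{divisible by $u$ if $w>0$ or $m\nmid w$}.$$
Let $\p$ be the lowest component of $D$, and let $d$ be its weight. By
Lemma~0(c), $\p$ is locally nilpotent.

If $d\ge0$, then all components of $Du$ have positive weight, so $u$ divides
$Du$, contrary to Lemma 0(b). Hence $d<0$. Then $\p v$ has negative weight,
so $v$ divides $\p v$, and $\p v=0$.

The weights $1+d$ and $1+2d$ of $\p u$ and $\p^2u$ are coprime, so $m\ge2$
does not divide both. One of $\p u$, $\p^2u$ is therefore divisible by $u$,
and vanishes by Lemma~0(b). In either case $\p^2u=0$. \qed

\medskip\no {\bf Lemma 2.} {\it If $\p\in\LND(A)$ and $\p v=\p^2u=0$, then
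$\p=0$.}

\medskip\no {\it Proof.} Suppose that $\p\ne0$ and write $\deg=\deg_\p$.
Then $\deg u+\deg v\le1$. Since $a$ and $b$ are nonzero,
$$\deg a=\deg x+\deg z,\qquad \deg b=\deg y+\deg z .$$
By (\ref{der}), the Jacobian Lemma applied to $p_x$ and $p_y$ gives
\begin{align*}
(k-1)\deg a&\le\deg y+\deg z+\deg u+\deg v-1\le\deg b,\\
(l-1)\deg b&\le\deg x+\deg z+\deg u+\deg v-1\le\deg a .
\end{align*}
As $k\ge3$ and $l\ge2$, we get $2\deg a\le\deg b\le\deg a$, whence
$\deg a=\deg b=0$. Thus $x,y,z$ have degree $0$. So does $u^mv=-q$, and
therefore so do $u$ and $v$. Hence $\p$ kills all five generators of $A$, a
contradiction. \qed

\medskip\no {\it Proof of Proposition 1.} By Lemmas 1 and 2, no
$D\in\LND(A)$ has $Du\ne0$. \qed

\section{Smooth hypersurfaces: the Jacobian and meridian lemmas}

Here we prove the two general statements used above. Of Section 1 they
require only Lemma 0(a).

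\medskip\no {\bf Jacobian Lemma.} {\it Let $P\in\C[x_0,\dots,x_n]$ be
irreducible and define a smooth hypersurface other than a coordinate
hyperplane. Let $B$ be its coordinate ring, and let $P_j\in B$ be the class
of the partial derivative of $P$ with respect to $x_j$. Then for every
nonzero $\p\in\LND(B)$ and every $j$,
$$\deg_\p P_j\le\Big(\sum_{i\ne j}\deg_\p x_i\Big)-1 .$$}

\no {\it Proof.} Write $B\subset K[t]$ as in Lemma 0(a), so that
$\Frac B=K(t)$. Choose a transcendence basis $s_1,\dots,s_{n-1}$ of $K$ over
$\C$. The partial derivatives with respect to the $s_i$ extend to $K$, and
then to derivations $\delta_1,\dots,\delta_{n-1}$ of $K(t)$ which kill $t$.
Put $\delta_n=d/dt$. Each $\delta_i$ maps $K[t]$ to itself without raising
degrees, and $\delta_n$ lowers them.

The $\delta_i$ are linearly independent over $K(t)$, being dual to
$s_1,\dots,s_{n-1},t$, and the $x_j$ generate the field $K(t)$. Hence the
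$n\times(n+1)$ matrix $M=(\delta_ix_j)$ has rank $n$. Its kernel is spanned
by $(M_0,\dots,M_n)$, where $(-1)^jM_j\in K[t]$ is the minor omitting the
column of $x_j$. By the chain rule, $(P_0,\dots,P_n)$ lies in this kernel.
By smoothness, $\sum g_jP_j=1$ for some $g_j\in B$. It follows that there is
a nonzero $h\in K(t)$ with
$$M_j=hP_j\quad\text{for all }j,\qquad\text{and}\qquad
h=\sum g_jM_j\in K[t].$$
Thus $\deg_tP_j\le\deg_tM_j$. Each term in the expansion of $M_j$ is, up to
sign, a product of one derivative of each $x_i$ with $i\ne j$, and one of
these derivatives is $\delta_n$. This gives the bound. \qed

\medskip\no {\bf Meridian Lemma.} {\it Let $f\colon Y\to\C$ be a holomorphic
submersion of a complex manifold. Suppose that $F=f^{-1}(0)$ is acyclic and
that $Y\setminus F$ has the homology of a circle. Then $Y$ is acyclic. If in
addition $\pi_1(Y\setminus F)$ is abelian, then $Y$ is contractible.}

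\medskip\no {\it Proof.} By the Thom isomorphism,
$H_i(Y,Y\setminus F)\simeq H_{i-2}(F)$. This group vanishes for $i\ne2$. For
$i=2$ it is infinite cyclic, generated by a small disc transverse to $F$.
The boundary of this disc, a meridian of $F$, is sent by $f$ to a generator
of $H_1(\C^*)$. So the meridian generates $H_1(Y\setminus F)\simeq\Z$, and
the connecting map $H_2(Y,Y\setminus F)\to H_1(Y\setminus F)$ is bijective.
The exact sequence of the pair now shows that $Y$ is acyclic.

Since $F$ has real codimension two, $\pi_1(Y)$ is a quotient of
$\pi_1(Y\setminus F)$. If the latter is abelian, then $\pi_1(Y)=H_1(Y)=0$,
and $Y$ is contractible by the theorems of Hurewicz and Whitehead. \qed

\medskip\no {\bf Examples. 1.} The Jacobian Lemma is sharp on $X$. For the
derivation with $\p x=u^m$, $\p v=-q_x$ and $\p y=\p z=\p u=0$, the
coordinates $x,y,z,u,v$ have degrees $1,0,0,0,k$, and $\deg_\p p_x=k-1$.

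\smallskip\no {\bf 2.} The same proof works in every dimension $r+3\ge4$.
Substitute $z=z_1\cdots z_r$ in $q$ and $p$, and call the resulting
hypersurfaces $S_r\subset\C^{r+2}$ and $X_r\subset\C^{r+4}$. The smoothness
check and Lemmas 1 and 2 are unchanged, because (\ref{der}) still holds and
$\deg z=\sum\deg z_i$. For $r\ge2$ the submersion $z_r\colon S_r\to\C$ has
zero fiber $\C^r$, with complement isomorphic to $\C^*\times S_{r-1}$. By
the Meridian Lemma and induction, $S_r$ is acyclic and $X_r$ is
contractible. Thus $X_r$ is an exotic $\C^{r+3}$.

\end{document}
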